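\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\widetilde B}
\newcommand{\ee}{\mathbf e}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Quantum Laurent positivity with two primes]
{Quantum Laurent positivity for symmetrizers with two prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
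\begin{abstract}
We prove Laurent positivity, and strong positivity of theta functions, for
skew-symmetrizable quantum cluster algebras of arbitrary rank whose
symmetrizer is proportional to one with entries in $\{1,p,pr\}$, where $p$
and $r$ are distinct primes. No further condition is placed on the exchange
matrix. This determines which symmetrizers with entries dividing $pr$ always
give positive theta functions.
\end{abstract}
\maketitle

\section{Introduction}

Fomin and Zelevinsky conjectured that the Laurent expansions of cluster
variables have nonnegative coefficients \cite{FZ1}. This is a theorem of Lee
and Schiffler for skew-symmetric exchange matrices \cite[Theorem~1.1]{LS},
and of Gross, Hacking, Keel and Kontsevich for skew-symmetrizable ones
\cite[Theorem~4.10]{GHKK}.

For the quantum cluster algebras of Berenstein and Zelevinsky \cite{BZ}, the
coefficients are expected to lie in $\N[q^{\pm1/2}]$. Davison settled the
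skew-symmetric case \cite[Theorem~2.4]{Davison}. Davison and Mandel extended
his result to all quantum theta functions and their structure constants
\cite{DMa}. Outside the skew-symmetric case, positivity is known in rank two
\cite{Rupel} and for unpunctured orbifolds \cite{Huang}. Tang has recently
treated rank three \cite[Theorem~1.1]{T3}, relying on a companion manuscript
for the mutation-acyclic case.

The method of theta functions meets an arithmetic obstruction in the
skew-symmetrizable case. Lee, Li, Rupel and Zelevinsky found a rank-two
quantum greedy element with a negative coefficient for the symmetrizer
$(2,3)$ \cite{LLRZ}, and the same failure occurs in quantum scattering
diagrams \cite[Proposition~2.9]{CFM}, \cite{NaP}. In rank two it disappears
when one entry of the symmetrizer divides the other, by another theorem of
Tang \cite[Theorem~1.1]{T2}. In higher rank, divisibility no longer keeps the
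obstruction out of the diagram. For example, initial walls with parameters
$q$ and $q^6$ create walls with parameters $q^2$ and $q^3$, and these can
meet. We show that the negative terms arising from such meetings are always
compensated.

We follow the conventions of \cite{BZ}. A seed has a toric frame $M$ on
$\Z^m$, an integral skew-symmetric form $\Lambda$, and an $m\times n$
exchange matrix $\bt$ with principal part $B$. They satisfy
\begin{equation}\label{eq:compat}
 M(h)M(h')=q^{\frac12h^T\Lambda h'}M(h+h'),\qquad
 \bt^T\Lambda=(D\ \ 0),
\end{equation}
where the \emph{symmetrizer} $D=\diag(d_1,\ldots,d_n)$ has positive entries.
Frozen variables are invertible. The frame at a vertex $t$ of the
$n$-regular tree is $M_t$. A \emph{cluster monomial} is an element $M_t(h)$
with $h_1,\ldots,h_n\ge0$. Our hypothesis is that there are distinct primes
$p,r$ and a positive integer $d$ such that
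\begin{equation}\label{eq:hyp}
 d_i\in\{d,\ pd,\ prd\}\qquad(1\le i\le n).
\end{equation}
Since $D$ is unchanged by mutation, this does not depend on the seed.

\begin{theorem}\label{thm:A}
Assume \eqref{eq:hyp}. In every rank, and for every integral compatible
seed, each cluster monomial has a Laurent expansion with coefficients in
$\N[q^{\pm1/2}]$ in every seed.
\end{theorem}

For instance, the theorem applies to all exchange matrices whose symmetrizer
has entries in $\{1,2,6\}$, or in $\{1,3,6\}$. We deduce it from a statement
about the quantum theta functions $\vartheta_g$, $g\in\Z^m$, which are
defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:B}
\leavevmode
\begin{enumerate}
\item Assume \eqref{eq:hyp}. The coefficients of every $\vartheta_g$ belong
to $\N[q^{\pm1/2}]$. So do the structure constants in
$\vartheta_g\vartheta_{g'}=\sum_h a_{g,g'}^h\vartheta_h$.
\item Suppose that every $d_i/d$ is a divisor of $pr$ and that both $p$ and
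$r$ occur among these ratios. Then some compatible seed with symmetrizer $D$
has a theta function with a coefficient outside $\N[q^{\pm1/2}]$.
\end{enumerate}
\end{theorem}

The second part is the known rank-two obstruction. Together, the two parts
decide the question for every symmetrizer with entries dividing $pr$. We do
not prove quantum Laurent positivity for arbitrary $D$, and the second part
shows that positivity of all theta functions cannot give it. The theorem of
\cite{T3}, which allows any $D$ when $n=3$, is neither used nor implied here.

As in \cite{GHKK,DMa}, we look for a class of wall functions that is closed
under the scattering of two walls. Take $d=1$. We allow quantum dilogarithms
with parameters $q$, $q^p$ and $q^{pr}$ freely, and those with parameter
$q^r$ only in packets of $p$ with consecutive shifts. A packet contributes
the factor $1+q+\cdots+q^{p-1}$, which absorbs the negative terms. Most cases
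of closure follow from Schur positivity and division by quantum integers, the
two tools used in rank two in \cite{T2}. They fail when a whole packet is
used at once, because its top exterior power is a single monomial. The main
new step deals with this case. We divide each Schur function with remainder.
The individual remainders have both signs, but their sum is a wall function
of a second two-wall problem, in which the packet has been folded into one
wall with parameter $q^{pr}$. That second problem produces new packets.

\section{Quantum seeds and wall functions}\label{sec:prelim}

In this section $D$ is arbitrary and $d$ is a common divisor of its entries.
Put
\[
 v=q^{1/2},\quad z=q^d,\quad \delta_i=d_i/d,\quad R=\N[v^{\pm1}],\quad
 [k]_x=1+x+\cdots+x^{k-1}.
\]

\subsection{Seeds and $g$-vectors}
\leavevmode\par
We fix an arbitrary initial seed $(M,\bt)$ and record how the other seeds are
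described from it.

For $\gamma\in\N^n$, put $Y^\gamma=M(\bt\gamma)$, and call
$|\gamma|=\sum_i\gamma_i$ its \emph{degree}. By \eqref{eq:compat}, the map
$\gamma\mapsto\bt\gamma$ is injective. For $\theta$ in $\R^n$ or $\R^m$, set
\[
 \la\gamma,\theta\ra=\sum_{i=1}^n\delta_i\gamma_i\theta_i,\qquad
 \omega(\gamma,\gamma')=\la\gamma,B\gamma'\ra .
\]
The form $\omega$ is skew-symmetric, and
\[
 Y^\gamma M(h)=z^{\la\gamma,h\ra/2}M(h+\bt\gamma)
 =z^{\la\gamma,h\ra}M(h)Y^\gamma .
\]
We write $\bar h\in\Z^n$ for the first $n$ coordinates of $h\in\Z^m$.

Let $b_{k;t}\in\Z^m$ be the $k$th column of the exchange matrix at $t$, and
let $t'$ be adjacent to $t$ in direction $k$. With $[\,\cdot\,]_+$ denoting
the componentwise positive part, the exchange relation is
\begin{equation}\label{eq:exchange}
 M_{t'}(\ee_k)=M_t(-\ee_k+[b_{k;t}]_+)+M_t(-\ee_k+[-b_{k;t}]_+).
\end{equation}
The $c$-vector $c_{k;t}$ is primitive, and $\epsilon c_{k;t}\in\N^n$ for a
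sign $\epsilon$ \cite[Corollary~5.5]{GHKK}. The matrices $\mathbf G_t$ of
extended $g$-vectors start from the identity and satisfy
\begin{equation}\label{eq:grec}
 \mathbf G_{t'}\ee_k=\mathbf G_t(-\ee_k+[-\epsilon b_{k;t}]_+),\qquad
 \mathbf G_{t'}\ee_j=\mathbf G_t\ee_j\quad(j\ne k).
\end{equation}
The mutation rules for compatible pairs \cite[Section~3]{BZ} give the first
two of the identities
\begin{equation}\label{eq:gc}
 \mathbf G_tb_{k;t}=\bt c_{k;t},\qquad
 \mathbf G_t^T\Lambda\mathbf G_t=\Lambda_t,\qquad
 \la c_{k;t},\mathbf G_th\ra=\delta_kh_k,
\end{equation}
and the third then follows from \eqref{eq:compat}. Let
$\mathcal C_t\subset\R^n$ be the cone spanned by the first $n$ coordinates of
$\mathbf G_t\ee_1,\ldots,\mathbf G_t\ee_n$.

\subsection{Wall functions}
\leavevmode\par
We describe the quantum scattering diagram by a single group element,
following Kontsevich and Soibelman \cite{KS2}; see also
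\cite[Section~1.2]{GHKK}.

For $G\in\Q(v)$ and a sign $\varepsilon$, define
\[
 E_\varepsilon(G;y)=\exp\Bigl(\sum_{j\ge1}
 \frac{\varepsilon^{j-1}}{j}\,G(v^j)\,y^j\Bigr),\qquad
 \Psi_k(y)=E_-\Bigl(\frac{z^{k/2}}{1-z^k};y\Bigr).
\]
The map $G\mapsto E_\varepsilon(G;y)$ takes sums to products. It sends $v^j$
to $(1-v^jy)^{-1}$ or $1+v^jy$, so $E_\varepsilon(G;y)$ has coefficients in
$R$ whenever $G\in R$. Conjugation is given by
\begin{equation}\label{eq:conj}
 E_\varepsilon(G;Y^\gamma)\,M(h)\,E_\varepsilon(G;Y^\gamma)^{-1}
 =M(h)\,E_\varepsilon\bigl((z^{\la\gamma,h\ra}-1)G;Y^\gamma\bigr).
\end{equation}

Consider the group of formal series in the $Y^\gamma$ over $\Q(v)$ with
constant term one. For each $\theta\in\R^n$, an element $A$ factors uniquely
as
\[
 A=A_-^\theta A_0^\theta A_+^\theta,
\]
where the nonconstant terms of the three factors have $\la\gamma,\theta\ra$
negative, zero and positive, respectively. Modulo degrees greater than $N$,
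the factors depend only on the position of $\theta$ relative to the finitely
many hyperplanes $\gamma^\perp$ with $0<|\gamma|\le N$. To this order, the
factorization at a point $\theta'$ close to $\theta$ is obtained by factoring
$A_0^\theta$ at $\theta'$.

From now on, $A$ is the unique element such that, for every $\gamma\ne0$,
\begin{equation}\label{eq:initial}
 [Y^\gamma]\log A_0^{B\gamma}
 =[Y^\gamma]\sum_{i=1}^n\log\Psi_{\delta_i}(Y^{\ee_i}).
\end{equation}
Existence and uniqueness follow by induction on the degree, since the left
side is $[Y^\gamma]\log A$ plus an expression in coefficients of lower
degree.

Equation \eqref{eq:initial} remains true when $B\gamma$ is replaced by a
nearby point of $\gamma^\perp$. Indeed, all exponents $\gamma'$ in
$A_0^{B\gamma}$ satisfy $\omega(\gamma',\gamma)=0$. Two such monomials commute
if their exponents add up to $\gamma$. Hence the commutators in the
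Baker--Campbell--Hausdorff formula do not affect the coefficient of
$Y^\gamma$.

\subsection{Theta functions and the classical limit}
\leavevmode\par
We define theta functions by prescribing one coefficient in each direction.
This description comes from \cite[Section~6]{GHKK}, and it also serves as a
definition in \cite{OA}.

Let $F$ be a formal $\Q(v)$-combination of the monomials $M(g+\bt\gamma)$,
$\gamma\in\N^n$. For generic $\theta$, put
\[
 F_\theta=(A_-^\theta)^{-1}FA_-^\theta=\sum_hf_h(\theta)M(h).
\]
Then $F_\theta=F$ in the positive orthant. Suppose that $\theta_-$ and
$\theta_+$ lie just on the negative and positive sides of a general point
$\theta$ of $\gamma^\perp$. To any fixed order,
\begin{equation}\label{eq:cross}
 A_-^{\theta_-}=A_-^{\theta_+}A_0^\theta,\qquad
 F_{\theta_+}=A_0^\theta F_{\theta_-}(A_0^\theta)^{-1}.
\end{equation}
This crossing leaves $f_h$ unchanged if $\la\gamma,h\ra=0$, because all
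$M(h-j\bt\gamma)$ then commute with $Y^\gamma$. Thus $f_h(\theta)$ has a
common value $a_h(F)$ for all generic $\theta$ near $\bar h$. The numbers
$a_h(F)$ depend unitriangularly on the coefficients of $F$. So there is a
unique series $\vartheta_g$ of this form with $a_g(\vartheta_g)=1$ and
$a_h(\vartheta_g)=0$ for $h\ne g$, and
\begin{equation}\label{eq:expand}
 F=\sum_ha_h(F)\,\vartheta_h .
\end{equation}

The elements $Y^\gamma/(1-z)$ span a Lie algebra over the ring of rational
functions regular at $v=1$. By \eqref{eq:conj}, its specialization at $v=1$
is the Lie algebra of classical wall-crossing. The construction of $A$ takes
place in the corresponding group, and it specializes to the construction of
the cluster scattering diagram in \cite[Section~1.2]{GHKK}. We need the
following properties of that diagram. They depend only on $B$, so they may be
read off from the case of principal coefficients.

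\begin{lemma}[{\cite[Lemma~2.10, Theorem~2.13 and Corollary~3.9]{GHKK},
\cite[Part~II, Section~6]{NaB}}]\label{lem:classical}
In the classical cluster scattering diagram, the following hold for every
vertex $t$.
\begin{enumerate}
\item No wall meets the interior of $\mathcal C_t$.
\item Let $t'$ be adjacent to $t$ in direction $k$, and let
$c=\pm c_{k;t}\in\N^n$. The cones $\mathcal C_t$ and $\mathcal C_{t'}$ share a
facet in $c^\perp$. Crossing it towards the positive side multiplies the
monomial with exponent $h$ by $(1+Y^c)^{-\la c,h\ra/\delta_k}$.
\item If $\bar g\in\mathcal C_t$, the sum over broken lines with initial
exponent $g$ and a generic endpoint in $\mathcal C_t$ is the monomial with
exponent $g$.
\end{enumerate}
\end{lemma}

\section{Schur positivity and folding for two walls}\label{sec:two}

We first solve the two-wall problem with symmetric functions as coefficients,
and then compare it with the problem in which one wall is folded.

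Let $\Sym$ be the ring of symmetric functions over $\Q$, with Schur functions
$s_\lambda$ and power sums $P_k$. Put $K=\Sym\otimes\Sym\otimes\,\Q(\tau)$,
and write $P_k'$ for the power sums in the second factor. Let $\psi^j$ be the
endomorphism of $K$ given by $P_k\mapsto P_{jk}$, $P'_k\mapsto P'_{jk}$ and
$\tau\mapsto\tau^j$. Define $E_\varepsilon(G;y)$ for $G\in K$ as before, with
$\psi^jG$ in place of $G(v^j)$. Fix an integer $\kappa\ge1$. We work with
formal series over $K$ in symbols $Z^{a,b}$, $(a,b)\in\N^2$, where
\[
 Z^{a,b}Z^{a',b'}=\tau^{\kappa(ab'-a'b)}Z^{a+a',b+b'}.
\]

Our geometric input is the integrality theorem of Davison and Meinhardt, in
the case of zero potential. It concerns the cohomological Hall algebra of
\cite{KS1}.

\begin{lemma}[{\cite[Theorems~A and~C, and Section~6]{DMe}}]\label{lem:DM}
Take a quiver with a slope function such that the Euler form $\chi$ is
symmetric on the dimension vectors of each slope. Fix a slope, and let
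$\bigoplus_{\mathbf d}H^*(\mathfrak M^{\mathrm{ss}}_{\mathbf d},\Q)$ be the
Hall algebra of the stacks of semistable complex representations of that
slope. Its product raises the cohomological degree by
$-2\chi(\mathbf d,\mathbf d')$ and respects the perverse filtration defined by
the maps to the coarse moduli spaces. The associated graded algebra satisfies
\[
 ff'=(-1)^{\chi(\mathbf d,\mathbf d')}f'f .
\]
Subject to these relations, it is freely generated by the spaces
$V_{\mathbf d}\otimes\Q[u]$. Here the BPS space $V_{\mathbf d}$ is the first
step of the filtration and is finite-dimensional, and $u$ acts as the first
Chern class of the determinant line bundle.
\end{lemma}

The next proposition is a two-alphabet version of the Schur positivity
theorem of \cite[Section~4]{T2}. The idea of applying Lemma~\ref{lem:DM}
equivariantly to a quiver with labelled vertices is taken from there.

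\begin{proposition}\label{prop:schur}
There are elements
\[
 H_{a,b}=\sum_{|\lambda|=a,\ |\mu|=b}c_{\lambda\mu}(\tau)\,
 s_\lambda\otimes s_\mu,\qquad c_{\lambda\mu}\in\N[\tau^{\pm1}],
\]
such that, with the product taken in weakly decreasing order of $a/(a+b)$,
\begin{equation}\label{eq:universal}
 E_+\Bigl(\frac{P_1'}{1-\tau^2};Z^{0,1}\Bigr)
 E_+\Bigl(\frac{P_1}{1-\tau^2};Z^{1,0}\Bigr)
 =\prod_{(a,b)\ne0}
 E_{(-1)^{\kappa ab}}\Bigl(\frac{H_{a,b}}{1-\tau^2};Z^{a,b}\Bigr).
\end{equation}
The only nonzero $H_{a,b}$ with $ab=0$ are $H_{1,0}=P_1$ and $H_{0,1}=P_1'$.
\end{proposition}
\begin{proof}
Consider the quiver with $a$ sources, $b$ sinks, and $\kappa$ arrows from each
source to each sink. The slope of a representation is its total dimension at
the sources divided by its total dimension. The Euler form is symmetric on
each slope. Let $\mathfrak M_{a,b}$ be the stack of representations with
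dimension one at every vertex. The group $S_a\times S_b$ acts on it by
relabelling. For a graded representation of this group, let $\ch\in K$ denote
its Frobenius characteristic, with $\tau$ recording the cohomological degree.

Put $W^{a,b}=Z^{0,b}Z^{a,0}=\tau^{-\kappa ab}Z^{a,b}$, so that
\[
 W^{a,b}W^{a',b'}=\tau^{2\kappa ab'}W^{a+a',b+b'}.
\]
The cohomology of $\mathfrak M_{a,b}$ is a polynomial ring with one generator
of degree two for each vertex. Hence the left side of \eqref{eq:universal} is
$\sum_{a,b}\ch H^*(\mathfrak M_{a,b})\,W^{a,b}$.

The Harder--Narasimhan strata are indexed by ordered partitions of the vertex
set into blocks of sizes $(a_i,b_i)$ with strictly decreasing slopes. Such a
stratum has codimension $\kappa\sum_{i<j}a_ib_j$, and it has the cohomology of
$\prod_i\mathfrak M^{\mathrm{ss}}_{a_i,b_i}$. The stratification is perfect
\cite{Kirwan}, and relabelling permutes the strata with given block sizes
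transitively. Therefore the left side of \eqref{eq:universal} is the product,
in decreasing order of slope, of the series
\begin{equation}\label{eq:ray}
 1+\sum_{(a,b)\text{ of a fixed slope}}
 \tau^{-\kappa ab}\ch H^*(\mathfrak M^{\mathrm{ss}}_{a,b})\,Z^{a,b}.
\end{equation}

By Lemma~\ref{lem:DM}, the associated graded space of
$H^*(\mathfrak M^{\mathrm{ss}}_{a,b})$ is a direct sum over the partitions of
the vertex set into blocks of this slope. Each summand is the product of the
spaces $V\otimes\Q[u]$ attached to its blocks. Relabelling preserves the Hall
product, the perverse filtration and the determinant line bundle, so this
description is equivariant.

Disjoint blocks of sizes $(a',b')$ and $(a'',b'')$ and of equal slope have
Euler pairing $-\kappa a'b''=-\kappa a''b'$. Consequently the cohomological
degree minus $\kappa ab$ is additive under the product, and interchanging two
blocks of size $(a',b')$ contributes the sign $(-1)^{\kappa a'b'}$. The
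plethysm rule for representations induced from wreath products
\cite[Chapter~I, Appendix~A]{Mac} now identifies \eqref{eq:ray} with the
factors of this slope in \eqref{eq:universal}, where
$H_{a,b}=\tau^{-\kappa ab}\ch V_{a,b}$. This is Schur positive because
$V_{a,b}$ is a finite-dimensional representation of $S_a\times S_b$. The last
assertion follows by comparing the terms of \eqref{eq:universal} with $a=0$ or
$b=0$.
\end{proof}

For a prime $p$, define two endomorphisms of $K$. The map $\varphi$ fixes
$\tau$ and the $P'_k$, and acts on the first factor as the Verschiebung
\[
 \varphi(P_k)=
 \begin{cases}pP_{k/p},&p\mid k,\\0,&p\nmid k.\end{cases}
\]
The map $\iota$ fixes the $P_k$, and satisfies $\iota(\tau)=\tau^p$ and
$\iota(P'_k)=[p]_{\tau^{2k}}P'_k$.

\begin{lemma}\label{lem:fold}
If $a,b\ge1$ and $p\nmid b$, then
\[
 \frac{\varphi(H_{pa,b})}{1-\tau^2}=\frac{\iota(H_{a,b})}{1-\tau^{2p}}.
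\]
\end{lemma}
\begin{proof}
Extend both maps to algebra homomorphisms of formal series by
$\varphi(Z^{a,b})=Z^{a,b}$ and $\iota(Z^{a,b})=Z^{pa,b}$. Each of them sends
the left side of \eqref{eq:universal} to
\[
 E_+\Bigl(\frac{P_1'}{1-\tau^2};Z^{0,1}\Bigr)
 E_+\Bigl(\frac{P_1}{1-\tau^{2p}};Z^{p,0}\Bigr).
\]
Both preserve the order of slopes. Since ordered factorizations are unique,
the two images of the right side have the same factor on each ray.

Write $L_{a,b}=H_{a,b}/(1-\tau^2)$, and compare the coefficients of
$Z^{pa,b}$ in the logarithms of these factors. As $p\nmid b$, the common
divisors of $pa$ and $b$ are those of $a$ and $b$. We obtain
\[
 \sum_{j\mid\gcd(a,b)}\frac{(-1)^{(j-1)\kappa pab/j^2}}{j}\,
 \varphi\psi^jL_{pa/j,b/j}
 =\sum_{j\mid\gcd(a,b)}\frac{(-1)^{(j-1)\kappa ab/j^2}}{j}\,
 \iota\psi^jL_{a/j,b/j}.
\]
The signs on the two sides agree: this is clear for odd $p$, and for $p=2$
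every $j$ is odd. Each $j$ is prime to $p$, so $\psi^j$ commutes with
$\varphi$, and it always commutes with $\iota$. By induction on $b$, the terms
with $j>1$ cancel. The terms with $j=1$ give the assertion.
\end{proof}

\section{Division by quantum integers}\label{sec:division}

We next prove the two facts about principal specializations that control the
quotients and the remainders in the two-wall problem.

For $F\in R$, let $s_\lambda[F]\in R$ be the value of $s_\lambda$ on the
monomials of $F$, counted with multiplicity. The polynomial
$f=s_\lambda\bigl[[k]_x\bigr]=\sum_if_ix^i$ is a character of
$\mathfrak{sl}_2$ up to a shift. Thus, with $S=(k-1)|\lambda|$,
\begin{equation}\label{eq:unimodal}
 f_i=f_{S-i},\qquad f_i\ge f_{i-1}\quad\text{for }i\le(S+1)/2;
\end{equation}
see \cite[Section~I.8, Example~4]{Mac}. For $e=0$, the following argument goes
back to Andrews \cite{Andrews} and to Reiner, Stanton and White \cite{RSW};
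see also \cite[Lemma~2.1]{T2}. We need to allow a remainder of either sign.

\begin{lemma}\label{lem:remainder}
Let $k\ge2$ and $f=s_\lambda\bigl[[k]_x\bigr]$. Let $e$ and $j$ be integers
with $|j-S/2|\le k-1$. If $[k]_x$ divides $f-ex^j$, then the quotient has
nonnegative coefficients.
\end{lemma}
\begin{proof}
Write the quotient as $u=(1-x)(f-ex^j)/(1-x^k)$ and expand it at $x=0$. For
$i<j$ and $i\le(S+1)/2$, we get from \eqref{eq:unimodal} that
\[
 u_i=\sum_{l\ge0}(f_{i-lk}-f_{i-lk-1})\ge0 .
\]
Moreover, $x^{S-k+1}u(x^{-1})=(f-ex^{S-j})/[k]_x$. The same argument therefore
gives $u_i\ge0$ for $i>j-k+1$ and $i\ge(S+1)/2-k$. By the bound on $j$, every
integer $i$ lies in one of these two ranges.
\end{proof}

\begin{corollary}\label{cor:factor}
Let $F=F_0\prod_i[k_i]_{x_i}$, where $F_0\in R$, each $x_i$ is a power of $z$,
and each $k_i$ is a prime not dividing $|\lambda|$. Then
$s_\lambda[F]\in R\prod_i[k_i]_{x_i}$.
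\end{corollary}
\begin{proof}
The Kronecker coefficients are nonnegative, so $s_\lambda[F'F'']$ is a sum of
products $s_\mu[F']s_\nu[F'']$ with $|\mu|=|\nu|=|\lambda|$
\cite[Section~I.7]{Mac}. It is therefore enough to treat $F=[k]_x$. Let
$\zeta$ be a primitive $k$th root of unity. Multiplication by $\zeta$ permutes
$1,\zeta,\ldots,\zeta^{k-1}$ and multiplies $s_\lambda$ by
$\zeta^{|\lambda|}\ne1$. Hence $s_\lambda[F]$ vanishes at $x=\zeta$, and
Lemma~\ref{lem:remainder} applies with $e=0$.
\end{proof}

\begin{lemma}\label{lem:packet}
Let $p,r$ be distinct primes. If $p\nmid|\lambda|$, then
\[
 \frac{s_\lambda\bigl[[pr]_z\bigr]}{1-z^{pr}}
 \in R\,\frac{[p]_z}{1-z^r}+R\,\frac1{1-z}.
\]
\end{lemma}
\begin{proof}
Put $f=s_\lambda\bigl[[pr]_z\bigr]$, $S=(pr-1)|\lambda|$ and
$c=\lfloor(S+1)/2\rfloor$. Expand
\[
 \Omega=\frac{(1-z)f}{1-z^{pr}}=\sum_i\Omega_iz^i .
\]
Since $[pr]_z=[r]_z[p]_{z^r}$, Corollary~\ref{cor:factor} shows that $\Omega$
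is a polynomial multiple of $(1-z)/(1-z^r)$. So for large $i$ we have
$\Omega_i=\pi_i$, where $(\pi_i)_{i\in\Z}$ is an integer sequence of period
$r$ whose sum over a period is zero. By \eqref{eq:unimodal}, the coefficients
of $(1-z)f$ are nonnegative in degrees at most $c$ and nonpositive in higher
degrees. The difference $\pi_i-\Omega_i$ is the sum of these coefficients in
the degrees $i+lpr$ with $l\ge1$. Therefore
\begin{equation}\label{eq:bounds}
 \Omega_i\ge0\quad(i\le c),\qquad \Omega_i\ge\pi_i\quad(i>c-pr).
\end{equation}

The sequence $l\mapsto\pi_{lp}$ also has period $r$ and sum zero over a
period. Starting just after a minimum of its partial sums, we find an integer
$j$ such that
\[
 u_l=\pi_j+\pi_{j+p}+\cdots+\pi_{j+lp}\ge0\quad(0\le l<r),\qquad u_{r-1}=0 .
\]
Only the class of $j$ modulo $r$ matters, so we may take
$c-pr<j\le c-pr+r$. Put $u=\sum_lu_lz^{j+lp}\in R$ and
\[
 U=u\,\frac{1-z^p}{1-z^r}
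 =\sum_{l=0}^{r-1}\frac{\pi_{j+lp}\,z^{j+lp}}{1-z^r}.
\]

Given $i$, choose $0\le l<r$ with $i\equiv j+lp\pmod r$. If $i\ge j+lp$, then
$U_i=\pi_i$ and $i>c-pr$. Otherwise $U_i=0$ and $i\le j+lp-r\le c$. In both
cases \eqref{eq:bounds} gives $\Omega_i\ge U_i$, with equality for large $i$.
Thus $\Omega-U\in R$. Dividing $\Omega=U+(\Omega-U)$ by $1-z$ proves the
lemma.
\end{proof}

\section{Exchanging admissible factors}\label{sec:exchange}

We now assume \eqref{eq:hyp}, so that $\delta_i\in\{1,p,pr\}$. We introduce
our class of wall functions and show that it is closed under scattering.

Set
\[
 G_1=\frac1{1-z},\qquad G_p=\frac1{1-z^p},\qquad
 G_r=\frac{[p]_z}{1-z^r},\qquad G_{pr}=\frac1{1-z^{pr}} .
\]
For a divisor $k$ of $pr$, an \emph{admissible factor of level $k$} is a
series
\[
 E_\varepsilon(v^jG_k;Y^\gamma),\qquad
 \varepsilon=\pm1,\quad j\in\Z,\quad 0\ne\gamma\in\N^n,
\]
such that $k\mid\delta_i\gamma_i$ for all $i$. We call $\gamma$ its
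\emph{exponent}. The level divides $\la\gamma,h\ra$ for every integral vector
$h$. Each initial function $\Psi_{\delta_i}(Y^{\ee_i})$ is admissible.

\begin{proposition}\label{prop:swap}
Let $U_1$ and $U_2$ be admissible factors whose exponents $\alpha$ and $\beta$
satisfy $\omega(\alpha,\beta)>0$. Then
\[
 U_2U_1=U_1\Bigl(\prod_{a,b\ge1}U_{a,b}\Bigr)U_2,
\]
where $U_{a,b}$ is a finite product of admissible factors with exponent
$a\alpha+b\beta$, and the product is ordered as in \eqref{eq:universal}.
\end{proposition}
\begin{proof}
Let $U_i$ have sign $\varepsilon_i$, level $k_i$ and shift $v^{j_i}$. The least
common multiple $\ell$ of $k_1$ and $k_2$ divides $\omega(\alpha,\beta)$. Put
$\kappa=\omega(\alpha,\beta)/\ell$ and $F_i=(1-z^\ell)G_{k_i}\in R$.
Specialize \eqref{eq:universal} by
\[
 \tau\mapsto z^{\ell/2},\qquad
 P_k\mapsto\varepsilon_1^{k-1}F_1(v^k),\qquad
 P'_k\mapsto\varepsilon_2^{k-1}F_2(v^k),\qquad
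 Z^{a,b}\mapsto v^{aj_1+bj_2}Y^{a\alpha+b\beta},
\]
and call this map $\rho$. The left side becomes $U_2U_1$. For $f$ of bidegree
$(a,b)$, a check on power sums gives
$\rho(\psi^jf)=(\varepsilon_1^a\varepsilon_2^b)^{j-1}\rho(f)(v^j)$. Hence the
factor indexed by $(a,b)$ becomes
$E_\varepsilon(v^{aj_1+bj_2}\Gamma;Y^{a\alpha+b\beta})$ for some sign
$\varepsilon$, where
\begin{equation}\label{eq:Gamma}
 \Gamma=\frac1{1-z^\ell}\sum_{|\lambda|=a,\ |\mu|=b}
 c_{\lambda\mu}(z^{\ell/2})\,s_{\lambda^*}[F_1]\,s_{\mu^*}[F_2].
\end{equation}
Here $\lambda^*$ is $\lambda$ if $\varepsilon_1=1$ and the conjugate partition
otherwise, and $\mu^*$ is defined in the same way from $\varepsilon_2$.

Fix $a,b\ge1$. The integer $e=\gcd(ak_1,bk_2,pr)$ divides
$\delta_i(a\alpha_i+b\beta_i)$ for all $i$. It is therefore enough to prove
that
\begin{equation}\label{eq:goal}
 \Gamma\in\sum_{k\mid e}R\,G_k .
\end{equation}
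Call the first input \emph{$p$-free} if $p\nmid ak_1$, and the second if
$p\nmid bk_2$. Define \emph{$r$-free} inputs likewise. Then $p\nmid e$ exactly
when some input is $p$-free, and similarly for $r$. For $\ell=1$ the assertion
is immediate from \eqref{eq:Gamma}. For the other values of $\ell$, the
polynomials $F_i$ are as follows:
\[
\begin{array}{c|cccc}
 &k_i=1&k_i=p&k_i=r&k_i=pr\\ \hline
 \ell=p&[p]_z&1&&\\
 \ell=r&[r]_z&&[p]_z&\\
 \ell=pr&[p]_z[r]_{z^p}&[r]_{z^p}&[p]_z[p]_{z^r}&1
\end{array}
\]

\emph{The case $\ell=p$.} We have $\Gamma\in RG_p$, which suffices if
$p\mid e$. Otherwise there is a $p$-free input. It has level $1$, and
Corollary~\ref{cor:factor} gives $\Gamma\in R[p]_zG_p=RG_1$.

\emph{The case $\ell=pr$.} By the table and Corollary~\ref{cor:factor}, a
$p$-free input contributes a factor $[p]_z$ to each term of \eqref{eq:Gamma},
with cofactor in $R$. An $r$-free input contributes $[r]_{z^p}$ in the same
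sense, and an input with both properties contributes both factors. This proves
\eqref{eq:goal} for $e=pr$, $e=p$ and $e=1$, because $[r]_{z^p}G_{pr}=G_p$ and
$[p]_zG_p=G_1$. If $e=r$, choose a $p$-free input. If its level is $r$, then
$\Gamma\in R[p]_z[p]_{z^r}G_{pr}=RG_r$. If its level is $1$, then
Lemma~\ref{lem:packet} gives \eqref{eq:goal}.

\emph{The case $\ell=r$.} An $r$-free input has level $1$ and gives
$\Gamma\in RG_1$, so we may assume that $r\mid e$. If $e=pr$, we use
$1/(1-z^r)\in RG_{pr}$. If some $p$-free input has level $r$, then
$\Gamma\in RG_r$. Up to interchanging the roles of the two inputs, the only
remaining possibility is
\[
 e=r,\qquad k_1=r,\quad p\mid a,\qquad k_2=1,\quad p\nmid b .
\]
The interchanged case is treated in the same way, since the proof of
Lemma~\ref{lem:fold} is symmetric in the two factors of $K$.

Here $F_1=[p]_z$ and $F_2=[r]_z$. Let $\sigma:\Sym\to\Q$ be the homomorphism
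with $\sigma(P_k)=\varepsilon_1^{k-1}$. It sends every Schur function to $0$
or $1$. Put $e_\lambda=\sigma(\varphi s_\lambda)$; this is an integer, since
$\varphi$ sends each complete symmetric function to another one or to zero.
Let $\zeta$ be a primitive $p$th root of unity. At $z=\zeta$, the element
$\rho(P_k)$ vanishes unless $p\mid k$, while
\[
 \rho(P_{pk})\big|_{z=\zeta}=p\,\varepsilon_1^{pk-1}
 =\varepsilon_1^{(p-1)k}\,\sigma(\varphi P_{pk}).
\]
It follows that
\[
 s_{\lambda^*}[F_1]\big|_{z=\zeta}=\eta\,e_\lambda,\qquad
 \eta=\varepsilon_1^{(p-1)a/p}.
\]
The sign $\eta$ can be negative only when $p=2$. We may therefore choose an
integer $j$, independent of $\lambda$, with $\zeta^j=\eta$ and
$|j-a(p-1)/2|\le p-1$. Lemma~\ref{lem:remainder} then gives
\[
 s_{\lambda^*}[F_1]-e_\lambda z^j\in R\,[p]_z .
\]
Substituting in \eqref{eq:Gamma}, we find that $\Gamma\in RG_r+z^j\Gamma'$,
where
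\[
 \Gamma'=\frac1{1-z^r}\sum_{|\lambda|=a,\ |\mu|=b}
 c_{\lambda\mu}(z^{r/2})\,e_\lambda\,s_{\mu^*}\bigl[[r]_z\bigr].
\]

The integers $e_\lambda$ may be negative. However, $\Gamma'$ is the image of
$\varphi(H_{a,b})/(1-\tau^2)$ when we apply $\sigma$ to the first factor of
$K$, and $\rho$ to the second factor and to $\tau$. Since $p\nmid b$,
Lemma~\ref{lem:fold} applies. Using $[r]_z[p]_{z^r}=[pr]_z$, it gives
\[
 \Gamma'=\sum_{|\nu|=a/p,\ |\mu|=b}c_{\nu\mu}(z^{pr/2})\,\sigma(s_\nu)\,
 \frac{s_{\mu^*}\bigl[[pr]_z\bigr]}{1-z^{pr}} .
\]
All the coefficients $c_{\nu\mu}(z^{pr/2})\sigma(s_\nu)$ lie in $R$. As
$p\nmid|\mu|$, Lemma~\ref{lem:packet} shows that $\Gamma'\in RG_r+RG_1$. This
proves \eqref{eq:goal}.
\end{proof}

Let $\Pi\subset\R^n$ be a plane on which $\omega$ is nonzero. The rays of
$\Pi\cap\N^n$ are totally ordered by declaring $\alpha<\beta$ when
$\omega(\alpha,\beta)>0$.

\begin{corollary}\label{cor:sort}
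Modulo degrees greater than $N$, every finite product of admissible factors
with exponents in $\Pi$ equals such a product in weakly increasing order.
\end{corollary}
\begin{proof}
Discard factors of degree greater than $N$ throughout. Let $I_s$ count the
pairs of factors, adjacent or not, that are in strictly decreasing order and
whose degrees add up to $s$. Apply Proposition~\ref{prop:swap} to an adjacent
pair of this kind. The new factors have degree at least $s$, so any pair
containing one of them has total degree greater than $s$. Thus $I_s$ drops by
one, and $I_{s'}$ is unchanged for $s'<s$. The vector $(I_2,\ldots,I_{2N})$
decreases lexicographically, so the process terminates.
\end{proof}

\section{Induction on the degree}\label{sec:induction}

We propagate admissibility through the whole diagram, and then deduce the two
theorems.

\begin{proposition}\label{prop:walls}
Assume \eqref{eq:hyp}. Suppose that the vectors of $\N^n$ of degree at most
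$N$ orthogonal to $\theta$ all lie on one ray. Modulo degrees greater than
$N$, the series $A_0^\theta$ is a finite product of admissible factors with
exponents on that ray.
\end{proposition}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $\gamma$ be the
primitive vector of the ray; we may assume that $|\gamma|\le N$. The half-line
$\theta+sB\gamma$, $s\ge0$, lies in $\gamma^\perp$. After a small perturbation
of $\theta$ in $\gamma^\perp$, it meets the other hyperplanes of degree at most
$N$ at finitely many points, and at each of them the orthogonal vectors of
degree at most $N$ span a plane. For large $s$, the point $\theta+sB\gamma$ is
a positive multiple of a point near $B\gamma$. By \eqref{eq:initial}, the wall
function there is $1$ or $\Psi_{\delta_i}(Y^{\ee_i})$. It remains to show that
the assertion persists as $s$ decreases through a crossing point $\theta'$.

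Let $\Pi$ be the plane attached to $\theta'$. The crossing is transverse, so
$\omega$ is nonzero on $\Pi$. Take a ray $\alpha$ of $\Pi\cap\N^n$ and a small
number $\xi>0$. For $\beta\in\Pi$, we have
$\la\beta,\theta'\pm\xi B\alpha\ra=\pm\xi\,\omega(\beta,\alpha)$. Hence the
wall function at $\theta'+\xi B\alpha$ is the $\alpha$-factor of
$A_0^{\theta'}$ written in decreasing order of rays. The wall function at
$\theta'-\xi B\alpha$ is its $\alpha$-factor in increasing order.

In the decreasing factorization, the $\gamma$-factor is already known to be a
product of admissible factors up to degree $N$. By induction on $N$, the other
factors are such products up to errors of degree exactly $N$. These errors are
central to the order considered, so they stay on their own rays under
reordering. Corollary~\ref{cor:sort} now shows that the $\gamma$-factor of the
increasing factorization is a product of admissible factors, as required.
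\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For the first part, take $F=\vartheta_g$ and $h=g+\bt\gamma_0$. We prove that
$f_h(\theta)\in R$ for every generic $\theta$, by induction on $N=|\gamma_0|$.
Perturb $\theta$ so that the half-line $\theta+s\bar h$, $s\ge0$, crosses the
hyperplanes of degree at most $N$ one at a time. For large $s$, the
coefficient is $a_h(\vartheta_g)\in\{0,1\}$.

Suppose that decreasing $s$ takes us from $\theta_1$ to $\theta_2$ across
$\gamma^\perp$, with $\gamma$ primitive. Put $w=\la\gamma,h\ra\ne0$. By
\eqref{eq:cross}, this step conjugates by the wall function if $w<0$, and by
its inverse if $w>0$. Only the monomials $M(h-j\bt\gamma)$ contribute to the
coefficient of $M(h)$, and they all have pairing $w$ with $\gamma$. By
Proposition~\ref{prop:walls} and \eqref{eq:conj}, each factor of the wall
function multiplies them by a series
\[
 E_\varepsilon\bigl(v^i(1-z^{l|w|})G_k;Y^{l\gamma}\bigr),\qquad k\mid lw .
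\]
This series has coefficients in $R$. Therefore
\begin{equation}\label{eq:recursion}
 f_h(\theta_2)=f_h(\theta_1)+\sum_{j\ge1}u_j\,f_{h-j\bt\gamma}(\theta_1),
 \qquad u_j\in R,
\end{equation}
which completes the induction.

By \eqref{eq:expand}, the structure constant $a^h_{g,g'}$ is the coefficient
of $M(h)$ in $(\vartheta_g)_\theta(\vartheta_{g'})_\theta$ for generic $\theta$
near $\bar h$. Hence it also lies in $R$.

For the second part, suppose that $\delta_1=p$ and $\delta_2=r$. Let
$b_{12}=r$ and $b_{21}=-p$ be the only nonzero entries of $B$, and take
\[
 \bt=\begin{pmatrix}B\\I\end{pmatrix},\qquad
 \Lambda=\begin{pmatrix}0&-D\\D&-DB\end{pmatrix}.
\]
Put $\gamma=\ee_1+\ee_2$, and discard all exponents other than
$0,\ee_1,\ee_2,\gamma$. Then, for some integer $i$,
\[
 A=\Psi_r(Y^{\ee_2})\Psi_p(Y^{\ee_1})
 =\Psi_p(Y^{\ee_1})\,(1+v^iCY^\gamma)\,\Psi_r(Y^{\ee_2}),\qquad
 C=\frac{1-z^{pr}}{(1-z^p)(1-z^r)} .
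\]
Choose $g$ with $pg_1+rg_2=-1$ and $g_2>p$. Both $\bar g$ and $\bar g+B\gamma$
lie in the region where $\theta_2>0$ and $\la\gamma,\theta\ra<0$. For $k=1,2$,
the coefficient of $M(g+\bt\ee_k)$ depends only on the sign of $\theta_k$, and
$g+\bt\ee_k$ has the same $k$th coordinate as $g$. Hence, to this order,
$(\vartheta_g)_\theta=M(g)$ in that region. There $A_-^\theta$ is the product
of the first two factors on the right. So the coefficient of $M(g+\bt\gamma)$
in $\vartheta_g$ is a power of $v$ times $(1-z)C=1-z+\cdots$, which does not
lie in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use positivity to lift Lemma~\ref{lem:classical} to the quantum diagram.
The point is that an element of $R$ with value $0$ at $v=1$ is zero, and one
with value $1$ is a power of $v$.

Let $f(Y^\gamma)$ be a wall function, and take $h$ with
$w=\la\gamma,h\ra<0$. By Proposition~\ref{prop:walls}, the ratio
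$f(z^wy)/f(y)$ has coefficients in $R$, and it determines $f$. In the interior
of $\mathcal C_t$ this ratio specializes to $1$, so $f=1$. Thus $A_-^\theta$
has a constant value $A_t$ at the generic points of $\mathcal C_t$.

On the facet between $\mathcal C_t$ and $\mathcal C_{t'}$, take
$\gamma=c=\epsilon c_{k;t}$. By \eqref{eq:gc}, we may take $w=-\delta_k$. The
ratio specializes to $1+y$, so it is $1+v^iy$ for some $i$. Hence
$f(y)=\Psi_{\delta_k}(v^jy)$ for some $j$. Consider the anti-automorphism that
fixes the based monomials and inverts $v$. Composed with group inversion, it
gives an automorphism that respects all the factorizations and sends
$\Psi_{\delta_k}(v^jY^\gamma)$ to $\Psi_{\delta_k}(v^{-j}Y^\gamma)$. It fixes
the data in \eqref{eq:initial}, and hence $A$ and all wall functions.
Therefore $j=0$, and \eqref{eq:cross} gives
\[
 A_{t'}=A_t\,\Psi_{\delta_k}(Y^c)^\epsilon .
\]

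We claim that every cluster monomial satisfies
\begin{equation}\label{eq:separation}
 M_t(h)=A_t\,M(\mathbf G_th)\,A_t^{-1}
\end{equation}
in the completion of the initial quantum torus. The left side lies in that
torus by the quantum Laurent phenomenon \cite[Corollary~5.2]{BZ}. By
\eqref{eq:gc}, both sides multiply according to $\Lambda_t$, so it suffices to
check the generators. The claim holds at the initial vertex. Assume it at $t$.
For $j\ne k$, the monomial $M(\mathbf G_t\ee_j)$ commutes with $Y^c$, which
gives the claim for the unchanged generators at $t'$. For
$g=\mathbf G_{t'}\ee_k$, we have $\la c,g\ra=-\epsilon\delta_k$, and
\eqref{eq:conj} yields
\[
 \Psi_{\delta_k}(Y^c)^\epsilon\,M(g)\,\Psi_{\delta_k}(Y^c)^{-\epsilon}
 =M(g)+M(g+\bt c).
\]
By \eqref{eq:grec} and \eqref{eq:gc}, the two exponents on the right are
$\mathbf G_t(-\ee_k+[\pm b_{k;t}]_+)$. Comparing with \eqref{eq:exchange}, we
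see that the two sides of \eqref{eq:separation} for the new generator agree
after left multiplication by $M_t(\ee_k)$. This element is invertible in the
completion, so the claim follows.

Finally, let $M_t(h)$ be a cluster monomial and put $g=\mathbf G_th$, so that
$\bar g\in\mathcal C_t$. At $v=1$, iterating \eqref{eq:recursion} expresses
$(\vartheta_g)_\theta$ as the sum over broken lines ending at $\theta$. For
generic $\theta\in\mathcal C_t$, Lemma~\ref{lem:classical}(3) shows that all
its coefficients other than that of $M(g)$ vanish at $v=1$. They lie in $R$,
so they are zero. Hence $\vartheta_g=A_tM(g)A_t^{-1}=M_t(h)$, and
Theorem~\ref{thm:B} gives positivity in the initial seed. That seed was chosen
arbitrarily, which completes the proof.
\end{proof}

\end{document}
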